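# A sharp roughness threshold for ergodic and weakly ergodic states in finite-height Wannier–Stark ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mosaic Wannier–Stark ladders of finite height with any spacing $\kappa$ and any continuous monotone profile, allowing small deviations on the lattice scale. The eigenstates are controlled by the roughness $R$, the sum of the squared steps of the ladder. If $R$ stays bounded, almost all states occupy exactly their classically allowed interval, so explicit critical energies separate ergodic from weakly ergodic states. If $R\to0$, almost all states also follow the classical density. The threshold is sharp: an arbitrarily slow divergence of $R$ can destroy the ergodic phase while the Lyapunov exponent remains zero. For the linear ladder of length $L$ and every $\kappa$, the weakly ergodic states have inverse participation ratio of order $\ln L/L$, which proves that their fractal dimension is one.

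## I. Introduction

Uncorrelated disorder of fixed strength localizes every state of an infinite chain [1]. Coexistence of different kinds of states in one dimension therefore requires a structured potential. Slowly varying potentials are a classic example [2], and they have mosaic versions [3].

Mobility edges were proposed for the mosaic Wannier–Stark lattice in Ref. [4]. Longhi showed that the infinite lattice has none [5], while finite samples display coexistence [6]. Wei, Wu, Feng, Liu and Zhang [7] then held the height of the ladder fixed as the length grows. For linear ladders with $\kappa=1,2$, they found critical energies between *ergodic* states, which fill the chain, and *weakly ergodic* states, which fill a finite part of it. Their derivation approximates a product of transfer matrices and identifies ergodicity with a vanishing Lyapunov exponent. The value $D=1$ for the fractal dimension of weakly ergodic states was left as an expectation. Later work added dissipation and non-Hermiticity [8].

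The closest rigorous results are of four kinds.

- The density of states is known for continuous profiles [9].
- Solutions are controlled when the potential has bounded variation [10].
- On the half-line, absolutely continuous spectrum survives square-summable perturbations [11] and square-summable variation [12,13]. These theorems concern Lebesgue-typical energies, so they do not describe the eigenvectors of a finite chain.
- The shape of the eigenvectors is known for independent disorder of variance proportional to $1/L$ on a flat background [14].

Here we prove the phase diagram of Ref. [7] for every spacing and every ladder of bounded roughness, and show that no weaker bound on the roughness suffices. Neither smoothness nor randomness is assumed. The main tool is an inequality stating that the WKB amplitude is conserved in mean square over the eigenstates.

## II. Model

With unit hopping, the eigenvalue equation is

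$$\psi_{j+1}+\psi_{j-1}+V_j\psi_j=E\psi_j,\qquad 0\le j<L=\kappa N, \tag{1}$$

with $\psi_{-1}=\psi_L=0$. The potential is $V_{\kappa m}=v_m$ for the cells $0\le m<N$, and zero on the other sites. The values $v_m$ may depend on $N$. We call them a *ladder with profile $v$* if $v:[0,1]\to\mathbb R$ is continuous and nondecreasing and

$$\max_m|v_m-v(m/N)|\to0. \tag{2}$$

The sequence $v_m$ itself need not be monotone. Its roughness is

$$R_{pq}=\sum_{m=p}^{q-1}(v_{m+1}-v_m)^2,\qquad R=R_{0,N-1}. \tag{3}$$

The linear ladder $v_m=Wm/(N-1)$ of Ref. [7] has $R=W^2/(N-1)$. Every monotone sequence satisfying (2) has $R\to0$. Adding any $w_m$ with $\max|w_m|\to0$ and $\sum w_m^2=O(1)$ keeps $R$ bounded, although the total variation can then grow like $\sqrt N$.

Let $(E_n,\psi^n)$ be the real normalized eigenpairs. Let $\nu_n$ be the probability measure on $[0,1]$ with density $L(\psi^n_{\lfloor Lx\rfloor})^2$. Following Ref. [14], we choose $n$ uniformly at random. A *limit state* $(E,\nu)$ is any subsequential limit in distribution of $(E_n,\nu_n)$. Such limits exist by compactness, and they describe all but a vanishing fraction of the eigenstates.

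We call $\nu$ *ergodic* if it has a density and its support is $[0,1]$. We call it *weakly ergodic* if it has a density and its support is a proper subinterval. We also use the moments $P_r=\sum_j|\psi_j|^{2r}$. The inverse participation ratio is $P_2$, and $D=-\lim\ln P_2/\ln L$.

## III. Transfer matrix and critical energies

Write $E=2\cos\omega$, and let $U_l=\sin[(l+1)\omega]/\sin\omega$, a polynomial in $E$. Set $a=2\cos\kappa\omega$, $b=U_{\kappa-1}$ and $\phi_m=\psi_{\kappa m}$. Solving (1) between two ladder sites gives

$$b\,\psi_{\kappa m+l}=U_{\kappa-1-l}\,\phi_m+U_{l-1}\,\phi_{m+1},\qquad 0\le l\le\kappa. \tag{4}$$

As in Ref. [5], it follows that for $1\le m<N$

$$\phi_{m+1}+\phi_{m-1}=\mu(E,v_m)\phi_m,\qquad \mu(E,u)=a(E)-b(E)u. \tag{5}$$

Define the allowed region and the ergodic set by

$$J_E=\{x\in[0,1]:|\mu(E,v(x))|<2\},\qquad \Sigma=\{E:J_E=[0,1]\}.$$

Since $\mu$ is affine in $u$, the set $J_E$ is an interval. It is empty when $b=0$, because then $a=\pm2$. Thus $E\in\Sigma$ exactly when $b\ne0$ and both $v(0)$ and $v(1)$ lie strictly between

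$$\frac{a-2}{b}=-2\sin\omega\tan\frac{\kappa\omega}{2}\qquad\text{and}\qquad\frac{a+2}{b}=2\sin\omega\cot\frac{\kappa\omega}{2}. \tag{6}$$

The *critical energies* are the endpoints of the intervals of $\Sigma$. For $v(0)=0$, $v(1)=W$ and $\kappa=1$, we get $\Sigma=(W-2,2)$. For $\kappa=2$ we get $\Sigma=(\tfrac12(W-\sqrt{W^2+16}),0)\cup(W,2)$. These agree with Ref. [7].

Where $|\mu|<2$, write $\mu=2\cos k$ with $0<k<\pi$. Then $k$ is the Bloch momentum of the periodic chain with constant value $u$, and $\partial_E\mu\ne0$ by Floquet theory [15]. By the Hellmann–Feynman theorem, the ladder site carries the fraction

$$\partial E/\partial u=b/\partial_E\mu\in(0,1] \tag{7}$$

of the weight of a Bloch wave in one cell. The local density of states per cell is

$$\rho(E,x)=\frac{|\partial_E\mu|}{\pi\sqrt{4-\mu^2}}\bigg|_{u=v(x)}\quad(x\in J_E),\qquad \rho(E,x)=0\quad(x\notin J_E).$$

For continuous $F$ and $g$, every limit state obeys the Kac–Murdock–Szegő law [9]

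$$\mathbb E\big[F(E)\,\nu(g)\big]=\frac1\kappa\iint F(E)g(x)\rho(E,x)\,dx\,dE, \tag{8}$$

where $\nu(g)=\int g\,d\nu$. Indeed, let $H$ be the Hamiltonian. For polynomial $F$, a diagonal entry of $F(H)$ depends on boundedly many cells. By (2), it approaches its value in the periodic chain, except near the two ends. Polynomial approximation gives the general case.

In particular, $E$ has a density and $\nu(J_E)=1$ almost surely. However, Eq. (8) is only an average, and it would also hold if every state were localized.

To study individual states, we call $(I,S)$ a *window* if $I$ is a compact energy interval, $S\subset\{1,\dots,N-1\}$ is a set of consecutive cells, and

$$|\mu(E,v_m)|\le2-\delta\qquad(E\in I,\ m\in S).$$

Constants $c,C>0$ may depend on $\kappa$, $I$ and $\delta$, but never on $N$. Put $k_m=k(E,v_m)$ and $s_m=\sin k_m$, and define

$$c_m^\pm=s_m^{-1/2}\big(e^{\pm ik_m/2}\phi_m-e^{\mp ik_m/2}\phi_{m-1}\big),\qquad A_m=|c_m^+|. \tag{9}$$

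For a real solution, $c_m^-=\overline{c_m^+}$ and $\phi_m=s_m^{-1/2}\,\mathrm{Im}(e^{ik_m/2}c_m^+)$. Substitution into (5) gives the exact recursion

$$c_{m+1}^\pm=\beta_me^{\pm ik_m}c_m^\pm-\alpha_me^{\mp ik_m}c_m^\mp, \tag{10}$$

$$\alpha_m=\frac{\sin\frac12(k_{m+1}-k_m)}{\sqrt{s_ms_{m+1}}},\qquad \beta_m=\frac{\sin\frac12(k_{m+1}+k_m)}{\sqrt{s_ms_{m+1}}},\qquad \beta_m^2-\alpha_m^2=1.$$

In a window, $|\alpha_m|\le C|v_{m+1}-v_m|$. For a real solution, (10) implies

$$|\ln(A_{m+1}/A_m)|\le|\alpha_m|. \tag{11}$$

By (2), $\sum|\alpha_m|=o(N)$. Hence the Lyapunov exponent vanishes on $\Sigma$ for every ladder, however rough.

Equations (4) and (9) give $|\psi_j|\le CA_m$ for $\kappa(m-1)\le j\le\kappa m$, and $A_m^2\le C(\phi_{m-1}^2+\phi_m^2)$. In sums over $n$, amplitudes are evaluated on $(E_n,\psi^n)$. Completeness and normalization then give

$$\sum_{E_n\in I}A_m^2\le C,\qquad \sum_{m\in S}A_m^2\le C. \tag{12}$$

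The following lemma replaces the total variation in (11) by the roughness.

**Lemma 1.** *Let $(I,S)$ be a window for an arbitrary real sequence $v_m$, and let $p\le q$ lie in $S$. Put $\Theta_m=\sum_{l=p}^{m-1}k_l$ and $X_m=e^{-i\Theta_m}c_m^+$. Then*

$$\sum_{E_n\in I}(A_q-A_p)^2\le\sum_{E_n\in I}|X_q-X_p|^2\le CR_{pq}. \tag{13}$$

The constant is independent of $q-p$ and of the potential outside $S$. The proof is in Appendix A.

## IV. Results

**Theorem 1.** *Fix any spacing $\kappa\ge1$ and any profile $v$.*

*(i) If $R$ is bounded, then in every limit state $\nu$ almost surely has a density and has support $\overline{J_E}$. Thus, almost surely, the state is ergodic if $E\in\Sigma$ and weakly ergodic otherwise.*

*(ii) If $R\to0$, the limit is unique, and almost surely*

$$\nu(dx)=\frac{\rho(E,x)\,dx}{\int_0^1\rho(E,y)\,dy}. \tag{14}$$

*(iii) Given any sequence $R_N^*\to\infty$, there is a ladder with profile $v$ and $R\le R_N^*$ for large $N$, such that in every limit state $\nu$ is almost surely a point mass when $E\in\Sigma$.*

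Part (iii) shows that a vanishing Lyapunov exponent does not by itself imply ergodicity.

The hypothesis of (ii) cannot be weakened to $R\le\varepsilon$ either. Take $\kappa=1$ and $v_m=\pm\sigma/\sqrt N$ with independent fair signs, so that $R\le4\sigma^2$. For every $\sigma>0$, Theorem 1.1 of Ref. [14] shows that the limiting density is a normalized exponential of a Brownian motion with drift. Equation (14) would make it constant.

By (i) and (8), the fraction of ergodic states at bounded roughness is

$$\frac1{\pi\kappa}\sum_{(E_1,E_2)}\int_0^1\big|k(E_2,v(x))-k(E_1,v(x))\big|\,dx,$$

where the sum runs over the intervals of $\Sigma$. For the linear ladder with $\kappa=2$ and $W=6$, this elementary integral is about $0.269$. Reference [7] counted about 270 ergodic states among 1000.

The next result is quantitative and holds at every size and roughness.

**Theorem 2.** *Let $(I,S)$ be a window for an arbitrary real sequence $v_m$, and restrict $P_r$ to the cells in $S$. For every $r>1$,*

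$$\frac1L\sum_{E_n\in I}P_r(\psi^n)^{1/r}\le C_r\Big(\frac{1+R}{L}\Big)^{1-1/r}. \tag{15}$$

For a ladder and a compact $I\subset\Sigma$, the window covers the whole chain when $N$ is large. The last $\kappa-1$ sites are controlled by $A_{N-1}$, since $\phi_N=0$. By Markov's inequality, all but $\varepsilon L$ of the states in $I$ then satisfy

$$\frac1L\le P_2\le\frac{C(1+R)}{\varepsilon^2L}.$$

For the linear ladder, no exceptional states need to be removed. Below, $\asymp$ means equality up to factors bounded above and below independently of $L$.

**Theorem 3.** *Let $v_m=Wm/(N-1)$ with $W>0$, and let $\kappa$ be arbitrary. Fix a compact set of energies on which $J_E\ne\emptyset$, $|\mu(E,0)|\ne2$ and $|\mu(E,W)|\ne2$. Every eigenstate in this set with $E\in\Sigma$ has $P_r\asymp L^{1-r}$ for all $r>1$. Every other eigenstate in the set has*

$$P_r\asymp\begin{cases}L^{1-r},&1<r<2,\\ L^{-1}\ln L,&r=2,\\ L^{-(2r-1)/3},&r>2.\end{cases} \tag{16}$$

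Thus $D=1$ in both phases, while the exponents for $r>2$ distinguish them. The logarithm is known for the infinite $\kappa=1$ ladder [16]. The function $L^{-1}\ln L$ has effective exponent $1-1/\ln L\approx0.92$ at $L=3\times10^5$, consistent with the fit $0.922$ in Ref. [7].

We now prove Theorem 2 and Theorem 1(ii). The remaining proofs are in Appendices B–D.

*Proof of Theorem 2.* Put $\ell_0=N/(1+R)$. If $\ell_0<1$, the claim follows from $P_r\le1$. Otherwise we use dyadic chaining.

Let $p$ be the first cell of $S$, and set $\tau_m=R_{pm}+(m-p)/\ell_0$. At level $l\ge0$, group the cells by the value of $\lfloor2^l\tau_m\rfloor$. The groups are nested intervals, and each splits into at most two at the next level. There are at most $3(1+R)$ groups at level zero. A group has at most $2^{1-l}\ell_0$ cells while $2^l\le\ell_0$, and it is a single cell afterwards.

Let $A^{(l)}_m$ be the value of $A$ at the first cell of the level-$l$ group of $m$. With $\|\cdot\|_{2r}$ the norm over $m\in S$, Eq. (12) gives

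$$\sum_{E_n\in I}\|A^{(0)}\|_{2r}^2\le C\ell_0^{1/r}(1+R).$$

On a level-$l$ group, $A^{(l+1)}-A^{(l)}$ takes at most one nonzero value. That value is an increment of $A$ within the group. The groups are disjoint, so Lemma 1 gives

$$\sum_{E_n\in I}\|A^{(l+1)}-A^{(l)}\|_{2r}^2\le C(2^{-l}\ell_0)^{1/r}R.$$

Minkowski's inequality and summation over $l$ yield $\sum_n\|A\|_{2r}^2\le C_r\ell_0^{1/r}(1+R)$. Since $P_r^{1/r}\le C\|A\|_{2r}^2$, this is (15). ∎

*Proof of Theorem 1(ii).* Call a compact rectangle $I\times J$ *allowed* if $|\mu(E,v(x))|<2$ on it. By (2), it defines a window for large $N$. Let $g$ be continuous and supported in the interior of $J$.

The weight on the sites $\kappa(m-1)<j\le\kappa m$ is a real quadratic form in $c_m^+$. Averaging over the phase of $c_m^+$ turns $\phi_m^2$ into $A_m^2/(2s_m)$. By (7) and (2), the weight is therefore

$$\frac{\pi\rho(E,m/N)}{|b(E)|}A_m^2+\mathrm{Re}\big[h(E,m/N)(c_m^+)^2\big]+o(1)A_m^2,$$

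with $h$ continuous on $I\times J$. Equation (10) gives

$$(c_m^+)^2=\frac{(c_{m+1}^+)^2-(c_m^+)^2}{e^{2ik_m}-1}+o(1)A_m^2.$$

The denominator is bounded away from zero. Summation by parts and (12) show that the term containing $h$ contributes $o(1)$ to $\nu_n(g)$, uniformly for $E_n\in I$.

Fix a cell $p$ of the window. By (12), (13) and Cauchy–Schwarz, $\sum_{E_n\in I}|A_m^2-A_p^2|\le C\sqrt R$. Hence

$$\frac1L\sum_{E_n\in I}\Big|\nu_n(g)-\frac{\pi NA_p^2}{|b(E_n)|}\int g(x)\rho(E_n,x)\,dx\Big|\le C\sqrt R+o(1).$$

The prefactor of the integral does not depend on $g$. So for any two such test functions, almost surely on $\{E\in I\}$,

$$\nu(g_1)\int g_2\rho\,dx=\nu(g_2)\int g_1\rho\,dx.$$

Use countably many rectangles and test functions. Since $J_E$ is an interval, $\nu$ is proportional to $\rho(E,x)\,dx$ on $J_E$. Finally, $\nu(J_E)=1$ gives (14). ∎

## V. Conclusion

The critical energies of a finite-height ladder depend only on the spacing and on the two end values of the profile. They separate ergodic from weakly ergodic states whenever the roughness is bounded, and no weaker bound on the roughness guarantees this. Vanishing roughness also fixes the shape of the states.

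For general ladders these statements concern almost all eigenstates, and for $\kappa>1$ the perturbations are confined to the ladder sites. For the linear ladder, the moments are determined up to constants for every state away from finitely many energies in the bands.

## Appendix A: The mean-square conservation of the amplitude

We prove Lemma 1. It is modeled on the exact orthogonality of increments for Szegő polynomials and their continuous analogues (see Ref. [17]). The use of bounds of size $e^{C/|\mathrm{Im}\,z|}$ at complex energy follows Denisov [12].

For $R_{pq}>1$, the lemma follows from (12). In this appendix we write $R=R_{pq}$ and assume $R\le R_0$, with constants depending on $R_0$.

**Complex energies.** Enlarge $I$ slightly to $[E_-,E_+]$. The coefficients in (9) and (10) are analytic and uniformly bounded in a thin rectangle around this interval. Put $\eta=|\mathrm{Im}\,z|$. Let $\varsigma$ be the sign of $b$ on $I$, and let $\mathcal U$ be the half of the rectangle where $\varsigma\,\mathrm{Im}\,z\le0$. By (7), $\partial_Ek$ has sign $-\varsigma$. Hence on $\mathcal U$

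$$\mathrm{Im}\,k_m\ge c\eta,\qquad \sum_m|\alpha_m|^2\le CR,\qquad |\beta_m-1|\le|\alpha_m|^2.$$

For a solution at energy $z\in\mathcal U$, the ratio $\zeta_j=\psi_j/\psi_{j-1}$ obeys $\zeta_j=(z-V_j-\zeta_{j+1})^{-1}$. This map preserves $\mathbb H=\{\varsigma\,\mathrm{Im}\,\zeta\ge0\}\cup\{\infty\}$. By (4) and (9),

$$f_m:=\frac{c_m^-}{c_m^+}=e^{-ik_m}\frac{\xi-e^{ik_m}}{\xi-e^{-ik_m}},\qquad \xi=\frac{\phi_m}{\phi_{m-1}}=b\,\zeta_{\kappa(m-1)+1}-U_{\kappa-2}.$$

For real $z$, this Möbius map takes $\mathbb H$ onto the closed unit disc. If the rectangle is thin enough, the image $\mathbb D_m(z)$ therefore contains $\{|f|\le\frac12\}$ and lies in $\{|f|\le2\}$.

Consider a solution with $f_q\in\mathbb D_q$. Then $f_m\in\mathbb D_m$ for $p\le m\le q$, so $|f_m|\le2$ and $c_m^+\ne0$. Equation (10) gives

$$f_m=e^{2ik_m}f_{m+1}+O(|\alpha_m|). \tag{A1}$$

Thus $|f_m|\le e^{-c\eta}|f_{m+1}|+C|\alpha_m|$. Young's inequality gives $\|f\|_2\le C/\eta$, and so

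$$\sum_m|\alpha_mf_m|\le C\sqrt R/\eta. \tag{A2}$$

With $\epsilon_m=\beta_m-1-\alpha_me^{-2ik_m}f_m$, we also have

$$c^+_{m+1}=e^{ik_m}(1+\epsilon_m)c_m^+,\qquad \sum_m|\epsilon_m|\le C/\eta. \tag{A3}$$

These bounds apply to the solution $\phi^{\rm R}$ with $\psi_L=0$, because $\zeta_L=0\in\mathbb H$.

For the solution $\phi^{\rm L}$ with $\psi_{-1}=0$, put $f'_m=c_m^+/c_m^-$. This is the same Möbius function of $\psi_{\kappa m-1}/\psi_{\kappa m}\in\mathbb H$. It obeys $f'_{m+1}=e^{2ik_m}f'_m+O(|\alpha_m|)$, so (A2) also holds for $f'$.

**Reduction to a resolvent.** Equation (10) gives

$$X_q-X_p=\sum_m(\beta_m-1)X_m-Y,\qquad Y=\sum_m\alpha_me^{-2ik_m-i\Theta_m}c_m^-,$$

with sums over $p\le m<q$. By (12), the first sum has $\ell^2$ norm at most $CR$ over the states in $I$. It remains to show that $\sum_{E_n\in I}|Y|^2\le CR$.

Regard $c_m^\pm$ as linear functionals with coefficients evaluated at $z$. Define

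$$G^{\sigma\tau}_{ml}(z)=\sum_n\frac{c_m^\sigma[\phi^n]\,c_l^\tau[\phi^n]}{z-E_n},\qquad \Phi(z)=\sum_{m,l}\alpha_m\alpha_l\,e^{2i(k_l-k_m)+i(\Theta_l-\Theta_m)}\,G^{-+}_{ml}(z).$$

The resolvent bound gives $|G^{\sigma\tau}_{ml}|\le C/\eta$. The residue of $\Phi$ at $E_n$ is $|Y|^2$, and $\Phi(\bar z)=\overline{\Phi(z)}$. It is therefore enough to estimate $\Phi$ on $\mathcal U$.

For $m\le l$ we have $|e^{i(\Theta_l-\Theta_m)}|\le e^{-c\eta(l-m)}$. By Young's inequality, these terms contribute at most $CR/\eta^2$.

For $m>l$, the Green function of a tridiagonal matrix factorizes as $G^{\sigma\tau}_{ml}=c_m^\sigma[\phi^{\rm R}]\,c_l^\tau[\phi^{\rm L}]/\Delta(z)$, with $\Delta$ the Wronskian. Consequently

$$G^{-+}_{ml}=f_mf'_l\,\frac{c_m^+[\phi^{\rm R}]}{c_{l+1}^+[\phi^{\rm R}]}\,G^{+-}_{l+1,l}.$$

By (A3), the ratio cancels the growing exponential in $\Phi$:

$$\big|e^{i(\Theta_l-\Theta_m)}G^{-+}_{ml}\big|\le C\eta^{-1}e^{C/\eta}|f_m||f'_l|.$$

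Applying (A2) to both $f$ and $f'$, and absorbing powers of $\eta$, we obtain

$$|\Phi(z)|\le CR\,e^{C/\eta}.$$

**The contour.** Let $\Gamma$ be a rhombus with two vertices at $E_\pm$ and half the height of the rectangle. Put

$$\chi(z)=\exp\Big[-\frac K{z-E_-}-\frac K{E_+-z}\Big].$$

This weight is positive on $(E_-,E_+)$ and bounded below on $I$. Within the rhombus it vanishes to infinite order at $E_\pm$. On $\Gamma$ it obeys $|\chi|\le e^{-cK/\eta}$. For a sufficiently large constant $K$, the residue theorem gives

$$\sum_{E_-<E_n<E_+}\chi(E_n)|Y|^2=\frac1{2\pi i}\oint_\Gamma\chi\,\Phi\,dz\le CR.\qquad∎$$

## Appendix B: The support of the states at bounded roughness

We prove Theorem 1(i). Fix an allowed rectangle $I\times J$. Constants may now depend on $\sup_NR$.

**Existence of a density.** Theorem 2 with $r=2$ bounds the mean of $\mathbf 1_I(E_n)\|d\nu_n/dx\|_{L^2(J)}$ uniformly in $N$. This norm is lower semicontinuous under weak convergence. Countably many rectangles, together with $\nu(J_E)=1$, show that $\nu$ almost surely has a density.

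**Few energies have a large transfer matrix.** For cells $p\le q$ of the window, let $T(z)$ map $(c_q^+,c_q^-)$ to $(c_p^+,c_p^-)$. It has determinant one, so $\|T\|=\|T^{-1}\|\ge1$.

For $z\in\mathcal U$ and $|f|\le\frac12$, Appendix A shows that

$$T_{11}+T_{12}f\ne0,\qquad |T_{21}+T_{22}f|\le2|T_{11}+T_{12}f|.$$

The first relation gives $|T_{12}|\le2|T_{11}|$, and the second then gives $\|T\|\le C|T_{11}|$.

Apply (A3) to the solution with $f_q=0$. By (2), $\max|\epsilon_m|\to0$. Hence $T_{11}=e^{-i\Theta_q+F}$, where $F=-\sum\ln(1+\epsilon_m)$ is analytic and $|F|\le C/\eta$. For $\eta\le1/N$ we have $\mathrm{Im}\,\Theta_q\le C$, and therefore

$$0\le\ln\|T\|\le C+\mathrm{Re}\,F.$$

Let $|y|\le1/N$, with $iy$ pointing into $\mathcal U$. Deforming the path to $\Gamma\cap\mathcal U$ shows that $\int_{E_-}^{E_+}\chi(E)F(E+iy)\,dE=O(1)$. This is a local sum rule of the type used in Ref. [12]. Since $\|T(\bar z)\|=\|T(z)\|$, we get

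$$\int_{E_-}^{E_+}\chi(E)\ln\|T(E+iy)\|\,dE\le C\qquad(|y|\le1/N).$$

Partition $I$ into intervals $B$ of length $1/N$, the last possibly shorter. The function $\ln\|T\|$ is subharmonic. The sub-mean inequality on discs of radius $1/N$ gives $\sum_B\sup_B\ln\|T\|\le CN$. Thus

$$\#\{B:\sup_B\|T\|>\Lambda\}\le CN/\ln\Lambda. \tag{B1}$$

**These energies carry little weight.** Fix an energy $E_B$ in each $B$. For a length $\ell$, define the functional

$$Z_B=\frac1\ell\sum_{m=p}^{p+\ell-1}e^{-i\Theta_m}c_m^+,$$

with all coefficients frozen at $E_B$. Its squared norm is at most $C/\ell$. Bessel's inequality gives $\sum_n|Z_B[\phi^n]|^2\le C/\ell$.

Let $d_n=\ell^{-1}\sum_{m=p}^{p+\ell-1}|X_m-X_p|$. By Lemma 1, $\sum_{E_n\in I}d_n^2\le CR_{p,p+\ell}$. For $E_n\in B$, freezing changes the coefficients of each $X_m$ by $O(\ell/N)$. Hence

$$A_p\le|Z_B[\phi^n]|+d_n+C(\ell/N)(A_p+d_n).$$

When $\ell/N$ is small, this gives $A_p\le2|Z_B[\phi^n]|+3d_n$.

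If $A_p>\Lambda A_q$, then $E_n$ lies in an interval counted by (B1). This holds for either order of $p$ and $q$. Therefore

$$\sum_{E_n\in I}(A_p^2-\Lambda^2A_q^2)_+\le\frac{CN}{\ell\ln\Lambda}+CR_{p,p+\ell}. \tag{B2}$$

**The support has no gaps.** Let $J_1,J_2$ be compact intervals in the interior of $J$. Take $\Lambda$ large and $\ell=\lfloor N/\sqrt{\ln\Lambda}\rfloor$. Sum (B2) over $p/N\in J_1$, using $\sum_pR_{p,p+\ell}\le\ell R$, and average over $q/N\in J_2$.

The weight $\nu_n(J_1)$ is comparable to $\sum_{p/N\in J_1}A_p^2$, apart from end cells whose total over $n$ is $O(1)$. The same holds for $J_2$. By convexity of the positive part, every limit state satisfies

$$\mathbb E\Big[\mathbf 1_I(E)\big(\nu(J_1)-C\Lambda^2\nu(J_2)\big)_+\Big]\le\frac C{\sqrt{\ln\Lambda}},$$

where $C$ also depends on $J_1,J_2$. Letting $\Lambda\to\infty$ shows that, almost surely on $\{E\in I\}$, $\nu(J_2)=0$ implies $\nu(J_1)=0$.

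Apply this to all rectangles and intervals with rational endpoints. If $\nu$ vanished on a subinterval of $J_E$, it would vanish on all of $J_E$. This contradicts $\nu(J_E)=1$. ∎

## Appendix C: The breakdown at unbounded roughness

We prove Theorem 1(iii) by inserting weakly disordered mirrors. We use two standard results.

- *Furstenberg's theorem* [18]. Let $T_\ell$ be a product of $\ell$ Anderson transfer matrices with an i.i.d., bounded, nonconstant potential. There is $\gamma>0$ such that $\ell^{-1}\ln\|T_\ell u_\ell\|\to\gamma$ almost surely, for every convergent sequence of unit vectors $u_\ell$. By compactness, $\sup_{\|u\|=1}\mathbb P(\|T_\ell u\|\le\Lambda)\to0$ for every $\Lambda$.
- *Spectral averaging* [19]. If $F\ge0$ does not depend on $v_m$, then $\int_{\mathbb R}dv_m\sum_n(\phi_m^n)^2F(E_n)=\int F(E)\,dE$.

Fix an integer $M$ and a finite union $\mathcal K$ of compact intervals in $\Sigma$. Choose $0<h\le1/M$ so small that $|\mu(E,u)|<2$ for $E\in\mathcal K$ and $v(0)-h\le u\le v(1)+h$. Put $p_d=\lfloor dN/M\rfloor$ for $1\le d<M$, and $p_M=N-2$.

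Set $v_m=v(m/N)+w_m$. On the mirrors $p_d-1\le m\le p_d+\ell$, $d<M$, the $w_m$ are independent and uniform on $[-h,h]$. Elsewhere $w_m=0$.

The mirrors cut the chain into $M$ pieces. The potential is monotone on each piece, so by (11) the amplitude varies there by a bounded factor. The weight $\Omega_d$ of a state on piece $d$ is therefore at most $CNA_{p_d}^2$.

Take $p=p_d<q=p_{d'}$, and let $\mathcal E(E)$ be the event

$$\|(\phi^{\rm R}_q,\phi^{\rm R}_{q+1})\|>\varepsilon\,\|(\phi^{\rm R}_p,\phi^{\rm R}_{p+1})\|.$$

It depends only on the $w_m$ with $m>p$. Propagate $\phi^{\rm R}$ from right to left. The vector entering each mirror is independent of that mirror. For fixed $\ell$, the background on a mirror becomes constant as $N\to\infty$. By Furstenberg's theorem, $\mathbb P(\mathcal E(E))\to0$ when first $N\to\infty$ and then $\ell\to\infty$.

Outside $\mathcal E(E_n)$ we have $A_q\le C\varepsilon A_p$. On this event we use Cauchy–Schwarz, (12), and spectral averaging over $w_{p-1}$ and $w_p$. The result is

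$$\mathbb E\sum_{E_n\in\mathcal K}A_pA_q\le C\varepsilon+C\Big[\frac1h\int_{\mathcal K}\mathbb P(\mathcal E(E))\,dE\Big]^{1/2}.$$

Since $\varepsilon$ is arbitrary, in the same iterated limit

$$\mathbb E\,\frac1L\sum_{E_n\in\mathcal K}\ \sum_{d<d'}\sqrt{\Omega_d\Omega_{d'}}\to0.$$

The mirrors carry total weight $O(M\ell)$, summed over all states. So there is a length $\ell_M$ with the following property. For all large $N$, some realization makes all but $L/M$ of the states in $\mathcal K$ place weight at least $1-1/M$ on a single piece. Its roughness is at most $CM\ell_M+o(1)$.

Now let $M\to\infty$ and $\mathcal K\uparrow\Sigma$ so slowly with $N$ that this property holds and $R\le R_N^*$. Condition (2) holds because $h\le1/M$. The relative lengths of the pieces tend to zero, so $\nu$ is a point mass. ∎

## Appendix D: The moments of every state in the linear ladder

We prove Theorem 3. For $E\in\Sigma$, Eq. (11) shows that all $A_m$ are comparable. Hence $\psi_j^2\le C/L$, and $P_r\asymp L^{1-r}$.

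For $E\notin\Sigma$, the sequence $\mu_m=\mu(E,v_m)$ is affine with step $\asymp1/N$. It has one or two interior turning points, where $|\mu|$ crosses $2$. Define the *core* as the allowed cells with $s_m\ge\sigma_0=(K_0/N)^{1/3}$, where $K_0$ is a large constant.

Near a turning point, split the core into dyadic blocks $\sigma\le s_m<2\sigma$, with $\sigma_0\le\sigma\le c$. There are $\asymp\ln N$ blocks, and each has $\asymp N\sigma^2$ cells. In the core, $|k_{m+1}-k_m|\le C/(Ns_m)$ and $|\alpha_m|\le C/(Ns_m^2)$.

**The core.** For a real solution, $|f_m|=1$, and (A1) holds with an absolute constant. Given weights $y_m$, put $h_m=y_m/(1-e^{2ik_m})$. Summation by parts over any interval of the core gives

$$\Big|\sum y_me^{-2ik_m}f_m\Big|\le2\max|h_m|+\sum|h_{m+1}-h_m|+C\sum|h_m\alpha_m|. \tag{D1}$$

By (10),

$$\ln(A_{m+1}/A_m)=-\alpha_m\,\mathrm{Re}(e^{-2ik_m}f_m)+O(\alpha_m^2).$$

Take $y_m=\alpha_m$. Then $h_m=O(N^{-1}s_m^{-3})$. The quantities $h_{m+1}-h_m$, $h_m\alpha_m$ and $\alpha_m^2$ are all $O(N^{-2}s_m^{-5})$, and their sums are $O(1/K_0)$. Thus $A_m\asymp A$ throughout the core, for a single number $A$.

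Next, Eq. (9) gives

$$\phi_m^2=\frac{A_m^2}{2s_m}\big[1-\mathrm{Re}(e^{-ik_m}f_m)\big].$$

On a block, (D1) with $y_m=e^{ik_m}$ bounds the sum of the oscillating term by $C/\sigma$. For large $K_0$, this is less than half the number of cells in the block. Hence $\sum_{\rm block}\phi_m^2\asymp A^2N\sigma$. Together with $\phi_m^2\le CA^2/\sigma$ and Hölder's inequality, this yields

$$\sum_{\rm block}|\phi_m|^{2r}\asymp A^{2r}N\sigma^{2-r}\qquad(r\ge1). \tag{D2}$$

The rest of the core contributes $O(A^{2r}N)$.

**Beyond the core.** Consider a turning point where $\mu_m$ increases through $2$. The other cases follow by reflection and by $\phi_m\to(-1)^m\phi_m$.

At the edge of the core, (9) shows that the vector $(\phi_m,N^{1/3}(\phi_m-\phi_{m-1}))$ is $O(AN^{1/6})$. After $O(N^{1/3})$ further cells, $\mu_m\ge2+N^{-2/3}$. Up to that point $|\mu_m-2|\le CN^{-2/3}$, so each step multiplies the norm of the vector by at most $1+CN^{-1/3}$. Thus $|\phi_m|\le CAN^{1/6}$ on this stretch.

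On the remaining cells, use

$$\phi_m/\phi_{m-1}=(\mu_m-\phi_{m+1}/\phi_m)^{-1}.$$

Backward induction from $\phi_N=0$ gives $0\le\phi_m/\phi_{m-1}\le e^{-cN^{-1/3}}$.

The left end is forbidden only for $E>2$, since $v_0=0$ and $H\ge-2$. In that case $\phi_1/\phi_0=\mu_0+U_{\kappa-2}\ge\mu_0$, which starts the same induction from the left.

The cells outside the core therefore contribute $O(A^{2r}N^{(r+1)/3})$ to $\sum|\phi_m|^{2r}$. This is the order of (D2) at $\sigma=\sigma_0$.

**Normalization.** By (4), $P_r\asymp\sum_m|\phi_m|^{2r}$. The case $r=1$ gives $A^2\asymp1/N$. Therefore

$$P_r\asymp N^{1-r}\sum_{\sigma\ \rm dyadic}\sigma^{2-r},$$

where $\sigma$ runs from order $N^{-1/3}$ to order one. Evaluating this sum gives (16). ∎
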